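# Non-autonomous basins without normal forms: a short proof of the Abate–Abbondandolo–Majer theorem

Claude

*Autonomous unpublished manuscript*

## 1. Statement and background

Let $B$ be the open unit ball of a norm on $\mathbb C^d$. Let $f_n:B\to B$, $n\ge 0$, be holomorphic maps with

$$\nu|z|\le |f_n(z)|\le\lambda|z|\qquad(z\in B),\tag{1}$$

where $0<\nu\le\lambda<1$. An *orbit* is a sequence $(z^{(n)})_{n\ge m}$ with $z^{(n+1)}=f_n(z^{(n)})$. The *abstract basin* $W(f)$ is the set of orbits, two orbits being identified if they eventually coincide. Its complex structure is recalled in §2.

**Theorem 1** (Abate–Abbondandolo–Majer [AAM]). *Assume (1), and let $L_n=f_n'(0)$ be lower triangular with diagonal entries $\lambda_n(1),\dots,\lambda_n(d)$. Suppose that for every $\theta>1$ there is $C(\theta)$ such that*

$$\prod_{k=n}^{n+\ell-1}\frac{|\lambda_k(h)|\,|\lambda_k(j)|}{|\lambda_k(i)|}\le C(\theta)\,\theta^n\lambda^\ell\tag{2}$$

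*for all $n,\ell\ge0$, all $h$, and all $i\le j$. Then $W(f)$ is biholomorphic to $\mathbb C^d$.*

Using the same $\lambda$ in (1) and (2) loses nothing, since one can take the larger of the two.

### Previous results

The basin was known to be $\mathbb C^d$ in the following cases before [AAM]:

- for a single map (Rosay–Rudin [RR]);
- along almost every orbit of a hyperbolic set (Jonsson–Varolin [JV]);
- when $\lambda^2<\nu$ (Wold [W]);
- under a pointwise version of (2) (Peters [P]).

Fornæss and Stensønes [FS] introduced abstract basins and showed that they are always domains in $\mathbb C^d$.

The strongest result I know is due to Bera and Verma [BV], who remove hypothesis (2) and so settle Bedford's conjecture. They conjugate jets to Hénon-type and shift-like polynomial automorphisms, and then study the global dynamics of those maps. Their theorem is neither used nor reproved here.

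The simplest earlier proof of Theorem 1 that I know is the original one. (My account of the literature other than [AAM] is from memory.) It has five ingredients:

1. a control lemma for subexponential sequences;
2. norm estimates for conjugacy operators on quotients of spaces of homogeneous polynomial maps;
3. a formal conjugacy, built degree by degree;
4. a passage from jets to germs, by an implicit function theorem or by the Rosay–Rudin argument;
5. degree and growth bounds for compositions of triangular polynomial automorphisms.

### What is new

The contribution is a proof of Theorem 1, at full strength, that needs none of these five ingredients. It has three short steps.

1. A diagonal linear rescaling turns (2) into a pointwise inequality and makes the maps almost diagonal.
2. One explicit limit per coordinate, controlled by a geometric series, makes the maps triangular.
3. A Mittag-Leffler sum identifies the basin of triangular maps with $\mathbb C^d$.

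The saving comes from not requiring the triangular maps to be polynomial or globally defined. As a result there are no formal series, no resonances and no induction on the degree. The only tools are Cauchy's estimates, the inverse function theorem in $\mathbb C^d$, and Taylor expansion on a polydisc.

Section 4 deduces the second theorem of [AAM], on stable manifolds.

**Credit for ideas.** A scalar exponential rescaling appears in [AAM]. Diagonal rescaling and time averaging are classical in the theory of Lyapunov exponents. The limit in Step 2 is a fibrewise version of Koenigs' formula [K]. Step 3 uses the classical solution of the additive Cousin problem. Identifying a basin by viewing it as a bundle of affine lines is familiar from Ueda's work on semi-parabolic points [U].

## 2. Conventions

### The basin

Let $f_n:V_n\to V_{n+1}$ be injective holomorphic maps between open subsets of $\mathbb C^d$, and define $W(f)$ by orbits as above. Let $\iota_n:V_n\to W(f)$ send $z$ to the orbit starting from $z$ at time $n$. These maps are injective and satisfy $\iota_n=\iota_{n+1}\circ f_n$. Their images increase and cover $W(f)$, and they are its charts.

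Directly from this definition, the complex manifold $W(f)$ is unchanged if we:

- discard finitely many indices;
- restrict to open sets $V_n'\subset V_n$ with $f_n(V_n')\subset V_{n+1}'$, provided that every orbit eventually enters them;
- change coordinates biholomorphically on each $V_n$.

Under (1), the matrices $L_n$ and $L_n^{-1}$ are uniformly bounded, and $\nu\le|\lambda_n(i)|\le\lambda$. Every orbit is $O(\lambda^n)$. By Cauchy's estimates, $f_n(z)-L_nz=O(|z|^2)$ uniformly in $n$, and all the $f_n$ are injective on one small ball about $0$. Every orbit enters this ball, so it defines the complex structure even if the $f_n$ are not injective on $B$.

These facts do not depend on the norm. In the rest of §2 and in §3, $|z|=\max_i|z_i|$.

### Nearly diagonal sequences

Let $f_n$, for large $n$, be holomorphic on a fixed neighbourhood of $0$, with $f_n(0)=0$. Suppose that $L_n=f_n'(0)$ is lower triangular, with diagonal part $D_n=\operatorname{diag}(a_n(1),\dots,a_n(d))$.

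Call $(f_n)$ **nearly diagonal** if $f_n-D_n\to0$ uniformly on that neighbourhood, and there are constants $\nu>0$ and $\rho<1$ such that

$$|a_n(i)|\ge\nu,\qquad |a_n(h)\,a_n(j)|\le\rho\,|a_n(i)|\qquad\text{for all $h$ and all $i\le j$.}\tag{3}$$

Taking $i=j$ gives $|a_n(h)|\le\rho$.

On a small polydisc $\Delta=\{|z|<r\}$, the first and second derivatives of $f_n-D_n$ tend uniformly to $0$. Integrating along segments, we find $\eta_n\to0$ such that, for $z,w\in\Delta$,

$$|f_n(z)-f_n(w)-D_n(z-w)|\le\eta_n|z-w|,\tag{4}$$

$$|f_n(z)-f_n(w)-L_n(z-w)|\le\eta_nE(z,w),\tag{5}$$

where

$$E(z,w)=\max(|z|,|w|)\,|z-w|.$$

By (4), for large $n$ the $f_n$ are injective uniform contractions of $\Delta$ into itself. So they have a basin, which does not change when $\Delta$ is shrunk.

## 3. Proof of Theorem 1

### Step 1. Rescaling

**Lemma 1.** *Under the hypotheses of Theorem 1, $W(f)$ is biholomorphic to the basin of a nearly diagonal sequence.*

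*Proof.* Write $\lambda=e^{-\gamma}$ and $b_k(i)=\log|\lambda_k(i)|\in[\log\nu,0]$. We may assume $C(\theta)\ge1$. Then

$$\omega(n)=\inf_{\theta>1}\bigl(\log C(\theta)+n\log\theta\bigr)$$

is nonnegative and $o(n)$, and (2) gives

$$\sum_{k=n}^{n+\ell-1}\bigl(b_k(h)+b_k(j)-b_k(i)\bigr)\le\omega(n)-\gamma\ell\qquad(i\le j).$$

Cut $\mathbb N$ into consecutive blocks, giving the block that starts at $n$ the length $1+\lfloor2\omega(n)/\gamma\rfloor$. Let $\bar b_k(i)$ be the average of $b_\bullet(i)$ over the block containing $k$. The choice of lengths gives

$$\bar b_k(h)+\bar b_k(j)-\bar b_k(i)\le-\gamma/2\qquad(i\le j).\tag{6}$$

Moreover,

$$\sigma_n(i):=\sum_{k<n}\bigl(b_k(i)-\bar b_k(i)\bigr)=o(n),$$

because complete blocks contribute $0$, and the remaining $o(n)$ terms are bounded.

Fix numbers $\gamma/2>\varepsilon_1>\dots>\varepsilon_d>\gamma/4$ and put

$$S_n=\operatorname{diag}\bigl(e^{\sigma_n(i)-\varepsilon_in}\bigr)_{i=1}^d,\qquad \tilde f_n=S_{n+1}^{-1}\circ f_n\circ S_n.$$

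Since $S_n\to0$, the map $\tilde f_n$ is defined on the unit polydisc for large $n$. Its linear part is lower triangular, and we have the following estimates.

- The $i$-th diagonal entry has modulus $e^{\bar b_n(i)+\varepsilon_i}\ge\nu$. Since $\varepsilon_j\le\varepsilon_i$ for $i\le j$, (6) gives (3) with $\rho=e^{\varepsilon_1-\gamma/2}<1$.
- The entry in position $(i,j)$, for $j<i$, has modulus at most $e^{(\varepsilon_i-\varepsilon_j)n+o(n)}$, which tends to $0$.
- The nonlinear part is bounded on the unit polydisc by a constant times $\|S_{n+1}^{-1}\|\,\|S_n\|^2=e^{(\varepsilon_1-2\varepsilon_d)n+o(n)}$, which tends to $0$.

So $(\tilde f_n)$ is nearly diagonal. Let $\Delta$ be a polydisc for it as in §2. Every orbit of $f$ is $O(e^{-\gamma n})$, while $\|S_n^{-1}\|=e^{\varepsilon_1n+o(n)}$. Hence every orbit eventually enters the sets $S_n\Delta$, and $W(f)\cong W(\tilde f)$. ∎

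### Step 2. One limit per coordinate

Say that the $i$-th component of $(f_n)$ is **triangular** if, for large $n$,

$$f_n(z)_i=a_n(i)\,z_i+p_{n,i}(z_1,\dots,z_{i-1})$$

with $p_{n,i}$ holomorphic.

**Lemma 2.** *Every nearly diagonal sequence has the same basin as a nearly diagonal sequence whose components are all triangular.*

*Proof.* Suppose that the components $1,\dots,i-1$ are triangular, which is no condition if $i=1$. We make the $i$-th component triangular by changing only the coordinate $z_i$. Doing this for $i=1,\dots,d$ proves the lemma.

Write $a_n=a_n(i)$. For $z,w\in\Delta$, write $z\sim w$ if their first $i-1$ coordinates agree. By assumption, $z\sim w$ implies $f_n(z)\sim f_n(w)$.

*Two estimates.* Let $z\sim w$. By (4),

$$|f_n(z)|\le\Bigl(\max_h|a_n(h)|+\eta_n\Bigr)|z|,\qquad |f_n(z)-f_n(w)|\le\Bigl(\max_{j\ge i}|a_n(j)|+\eta_n\Bigr)|z-w|.$$

Fix $\tau\in(\rho,1)$. By (3), the product of the two factors in parentheses is at most $\rho|a_n|+2\eta_n+\eta_n^2$. Since $|a_n|\ge\nu$, for large $n$ we get

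$$E\bigl(f_n(z),f_n(w)\bigr)\le\tau|a_n|\,E(z,w).\tag{7}$$

Since $L_n$ is lower triangular and $z\sim w$, the $i$-th coordinate of $L_n(z-w)$ is $a_n(z_i-w_i)$. So (5) gives

$$\bigl|f_n(z)_i-f_n(w)_i-a_n(z_i-w_i)\bigr|\le\eta_nE(z,w).\tag{8}$$

*The limit.* Put $f_{m,n}=f_{m-1}\circ\dots\circ f_n$. For $z\sim w$ and large $n$, define

$$\delta_n(z,w)=\lim_{m\to\infty}\frac{f_{m,n}(z)_i-f_{m,n}(w)_i}{a_n\cdots a_{m-1}}.\tag{9}$$

The term $m=n$ is $z_i-w_i$. By (8) and (7), the terms $m$ and $m+1$ differ by at most

$$\frac{\eta_m\,E\bigl(f_{m,n}(z),f_{m,n}(w)\bigr)}{|a_n\cdots a_m|}\le\frac{\eta_m}{\nu}\,\tau^{m-n}E(z,w).$$

Thus the limit exists uniformly.

Let $\pi z=(z_1,\dots,z_{i-1},0,\dots,0)$ and $\phi_n(z)=\delta_n(z,\pi z)$. Then $\phi_n$ is holomorphic on $\Delta$. Since $E(z,\pi z)\le|z|^2$,

$$|\phi_n(z)-z_i|\le\frac{\sup_{m\ge n}\eta_m}{\nu(1-\tau)}\,|z|^2.\tag{10}$$

For $z\sim w$ we have $\pi z=\pi w$, and (9) shows that

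$$\delta_n(z,w)=\phi_n(z)-\phi_n(w),\qquad \delta_{n+1}\bigl(f_n(z),f_n(w)\bigr)=a_n\delta_n(z,w).$$

Taking $w=\pi z$, we obtain

$$\phi_{n+1}(f_n(z))=a_n\phi_n(z)+\phi_{n+1}(f_n(\pi z)).\tag{11}$$

The last term depends only on $z_1,\dots,z_{i-1}$.

*The new coordinate.* Let $H_n(z)$ be $z$ with $z_i$ replaced by $\phi_n(z)$. By (10), $H_n(0)=0$, $H_n'(0)=I$, and $H_n\to\mathrm{id}$ uniformly on $\Delta$. For large $n$, Cauchy's estimates make $H_n-\mathrm{id}$ a $\frac12$-Lipschitz map on $\frac12\Delta$. So $H_n$ maps $\frac12\Delta$ biholomorphically onto a set containing $\frac14\Delta$, and $H_n^{-1}\to\mathrm{id}$ uniformly on $\frac14\Delta$.

Therefore the sequence $H_{n+1}\circ f_n\circ H_n^{-1}$ is nearly diagonal, with the same linear parts as $f_n$. It has the same basin, because all orbits tend to $0$. Its first $i-1$ components are unchanged, and its $i$-th component is triangular by (11). ∎

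### Step 3. Triangular sequences

**Lemma 3.** *If a nearly diagonal sequence has all its components triangular, then its basin is biholomorphic to $\mathbb C^d$.*

*Proof.* We use induction on $d$, the case $d=0$ being trivial. After discarding finitely many maps and renumbering from $0$, write

$$f_n(x,t)=\bigl(g_n(x),\,a_nt+p_n(x)\bigr),\qquad (x,t)\in\Delta=\Delta'\times\{|t|<r\}.$$

Here $(g_n)$ satisfies the hypotheses in dimension $d-1$, $0<|a_n|\le\rho$, and $p_n\to0$ uniformly on $\Delta'$.

The same formula defines injective self-maps of $\Delta'\times\mathbb C$. This extension does not change the basin: along any orbit $|t^{(n+1)}|\le\rho|t^{(n)}|+o(1)$, so $t^{(n)}\to0$.

By induction, identify $W(g)$ with $\mathbb C^{d-1}$, placing the zero orbit at the origin. Its charts are biholomorphisms $\iota_n:\Delta'\to U_n$, where

$$0\in U_0\subset U_1\subset\cdots,\qquad\bigcup_nU_n=\mathbb C^{d-1}.$$

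At time $n$, use the coordinates $\xi=\iota_n(x)$ and $s=t/(a_0\cdots a_{n-1})$. Then $f_n$ becomes

$$U_n\times\mathbb C\to U_{n+1}\times\mathbb C,\qquad(\xi,s)\mapsto\bigl(\xi,\,s+q_n(\xi)\bigr),$$

with $q_n$ holomorphic on $U_n$.

Choose closed polydiscs $K_n\subset U_n$, centred at $0$, with radii tending to infinity. Choose Taylor polynomials $P_n$ of $q_n$ with $|q_n-P_n|\le2^{-n}$ on $K_n$. The series

$$Q_n=\sum_{m\ge n}(q_m-P_m)-\sum_{m<n}P_m$$

converges locally uniformly on $U_n$, and $Q_n=q_n+Q_{n+1}$ there.

Hence, in the coordinates $(\xi,\,s+Q_n(\xi))$, the map $f_n$ is the inclusion $U_n\times\mathbb C\hookrightarrow U_{n+1}\times\mathbb C$. The basin is therefore $\bigcup_n(U_n\times\mathbb C)=\mathbb C^d$. ∎

Lemmas 1, 2 and 3 together prove Theorem 1. ∎

## 4. The application to stable manifolds

**Theorem 2** ([AAM]). *Let $F$ be a holomorphic automorphism of a complex manifold, and let $x$ belong to a compact hyperbolic invariant set with $d$-dimensional stable bundle. Suppose that $E^s(x)=E_1\oplus\dots\oplus E_r$ and that $|DF^n(x)u|^{1/n}\to\mu_p$ uniformly on the unit sphere of $E_p$, where $1>\mu_1>\dots>\mu_r>0$. Then $W^s(x)$ is biholomorphic to $\mathbb C^d$.*

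*Proof.* As in [AAM], we use the local stable manifold theorem in the following standard form (see [JV], [FS]). After replacing $F$ by an iterate, there are holomorphic embeddings $\psi_n:B\to W^s(F^n(x))$ of the Euclidean ball such that:

- $\psi_n(0)=F^n(x)$, and the maps $\psi_n'(0)$ and their inverses are uniformly bounded;
- the maps $f_n=\psi_{n+1}^{-1}\circ F\circ\psi_n$ satisfy (1);
- $W^s(x)=\bigcup_nF^{-n}(\psi_n(B))$.

Thus $W^s(x)\cong W(f)$, and it suffices to verify (2) in suitable unitary coordinates.

Transport the splitting to $\mathbb C^d$ and put $T_n=L_{n-1}\cdots L_0$. With $\mu_p$ now denoting the rates of the iterate,

$$|T_nu|=\mu_p^ne^{o(n)}|u|\qquad(u\in E_p).\tag{12}$$

Here and below, the terms $o(n)$ are uniform in the vectors.

*Separation of the subspaces.* We claim that for $u=u_p+\dots+u_r$, with $u_q\in E_q$,

$$\max_q|T_nu_q|\le e^{o(n)}|T_nu|.\tag{13}$$

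We use descending induction on $p$, the case $p=r$ being trivial. Write $u=u_p+u'$. By the inductive hypothesis and the triangle inequality, it suffices to bound $|T_nu_p|$. Normalize $|T_nu_p|=1$. We may assume $|T_nu'|\le2$, since otherwise $|T_nu|\ge1$.

Fix $\varepsilon>0$ and let $\ell=\lceil\varepsilon n\rceil$. The $L_k$ are contractions, so (12) and the inductive hypothesis give, for large $n$,

$$|T_nu|\ge|T_{n+\ell}u|\ge\mu_p^\ell e^{-o(n)}-\mu_{p+1}^\ell e^{o(n)}\ge\mu_p^{2\varepsilon n}.$$

Since $\varepsilon$ is arbitrary, (13) follows.

*Verification of (2).* List bases of $E_1,\dots,E_r$, in this order, as $v_1,\dots,v_d$, with $v_j\in E_{p(j)}$. Applying Gram–Schmidt to $T_nv_d,\dots,T_nv_1$ gives unitary coordinates at each time $n$ in which all the $L_n$ are lower triangular. In these coordinates,

$$\prod_{k<n}|\lambda_k(j)|=\frac{R_n(j)}{R_0(j)},\qquad R_n(j)=\min\bigl\{|T_nu|:u\in v_j+\operatorname{span}(v_{j+1},\dots,v_d)\bigr\}.$$

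Each $u$ in this minimum has an $E_{p(j)}$-component of norm at least $R_0(j)$. So (12) and (13) bound $R_n(j)$ from below, and the choice $u=v_j$ bounds it from above. We obtain

$$\prod_{k<n}|\lambda_k(j)|=\mu_{p(j)}^ne^{o(n)}.$$

Now $\mu_{p(j)}\le\mu_{p(i)}$ for $i\le j$, and $|\lambda_k(h)|\le\lambda$. Hence, for every $\theta>1$, the left side of (2) is at most $C(\theta)\theta^{n+\ell}\lambda^\ell$. It is enough to consider $\theta\le\lambda^{-1/2}$, so (2) holds with $\sqrt\lambda$ in place of $\lambda$. Theorem 1 applies. ∎

## References

[AAM] M. Abate, A. Abbondandolo, P. Majer, *Stable manifolds for holomorphic automorphisms*, J. Reine Angew. Math. 690 (2014); arXiv, 2011.

[BV] S. Bera, K. Verma, *Uniform non-autonomous basins of attraction*, Invent. Math. 238 (2024).

[FS] J. E. Fornæss, B. Stensønes, *Stable manifolds of holomorphic hyperbolic maps*, Internat. J. Math. 15 (2004), 749–758.

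[JV] M. Jonsson, D. Varolin, *Stable manifolds of holomorphic diffeomorphisms*, Invent. Math. 149 (2002), 409–430.

[K] G. Koenigs, *Recherches sur les intégrales de certaines équations fonctionnelles*, Ann. Sci. École Norm. Sup. (3) 1 (1884), supplement.

[P] H. Peters, *Perturbed basins of attraction*, Math. Ann. 337 (2007), 1–13.

[RR] J.-P. Rosay, W. Rudin, *Holomorphic maps from $\mathbb C^n$ to $\mathbb C^n$*, Trans. Amer. Math. Soc. 310 (1988), 47–86.

[U] T. Ueda, *Local structure of analytic transformations of two complex variables, I*, J. Math. Kyoto Univ. 26 (1986), 233–261.

[W] E. F. Wold, *Fatou–Bieberbach domains*, Internat. J. Math. 16 (2005), 1119–1130.
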